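\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={33pc,605pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\step}[1]{\smallskip\noindent\textit{Step} #1.}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\mean}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\var}{var}

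\begin{document}

\title[A short proof of the Berry--Esseen theorem for the RCM]{A short proof of the Berry--Esseen theorem for the random conductance model with degenerate conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the variable speed random walk on $\bbZ^d$, $d\geq3$, among stationary random conductances that obey a spectral gap inequality and have enough positive and negative moments. We give a short proof of the annealed and quenched Berry--Esseen theorem of Andres and Neukamm. It uses no correctors, no martingales, and no heat kernel estimate other than Nash's. The spectral gap inequality bounds the variance of the Laplace transform in time of the quenched characteristic function, and the spectral theorem turns this bound into an estimate valid at all times. The method also improves the annealed rate, from $t^{-1/10+\ve}$ to $t^{-1/4+\ve}$ for $d=3$, and from $t^{-1/5+\ve}$ to the nearly optimal $t^{-1/2+\ve}$ for $d\geq4$.
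\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The central limit theorem for a random walk among stationary and ergodic random conductances goes back to Kipnis and Varadhan \cite{KV86} and to De Masi, Ferrari, Goldstein and Wick \cite{dMFGW89}. For conductances that are neither bounded nor bounded away from zero, it holds in almost every environment under a moment condition \cite{ADS15}. A rate of convergence requires more than ergodicity. Naddaf and Spencer \cite{NS98} proposed a spectral gap inequality for this purpose, and Gloria, Neukamm and Otto \cite{GO11,GNO15} derived from it optimal estimates in the homogenization of uniformly elliptic difference equations.

\medskip
Mourrat \cite{Mo12} proved an annealed \emph{Berry--Esseen theorem} for the walk among uniformly elliptic i.i.d.\ conductances. Andres and Neukamm \cite{AN19} treated degenerate and correlated conductances in dimension $d\geq3$ and added a quenched statement. Both papers split the walk into a martingale and a remainder, and apply a Berry--Esseen theorem for martingales. In the degenerate case this takes a long preparation: weighted bounds on the gradient of the heat kernel, annealed Green's function estimates, decay of high moments of the environment semigroup, and moment bounds for the corrector and the flux corrector. For i.i.d.\ conductances, Gloria and Qi \cite{GQ26} have recently obtained sharp corrector bounds by means of large-scale Meyers estimates.

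\medskip
We show here that the theorem of \cite{AN19} can be proved without any of these estimates, by working with the characteristic function in $L^2$. We use the qualitative central limit theorem, which defines the limiting variance, the spectral theorem, and the classical inequalities of Nash and Esseen.

\subsection{The model}
Let $d\geq3$, let $E_d$ be the set of non-oriented nearest-neighbour edges of $\bbZ^d$, and let $e_1,\dots,e_d$ be the standard basis. An \emph{environment} is an element $\om$ of $\Omega:=(0,\infty)^{E_d}$. We write $\om(x,y)$ for the conductance of the edge $\{x,y\}$, and we let $\tau_x\om:=\om(\cdot+x)$. The \emph{variable speed random walk} $X$ has the generator
\[
 \cL^\om f(x):=\sum_{y\sim x}\om(x,y)\big(f(y)-f(x)\big).
\]
Its law and expectation when started at $x$ are $P_x^\om$ and $E_x^\om$. The heat kernel $p^\om(t,x,y):=P_x^\om[X_t=y]$ satisfies
\begin{equation}\label{eq:sym}
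 p^\om(t,x,y)=p^\om(t,y,x),\qquad p^{\tau_z\om}(t,x,y)=p^\om(t,x+z,y+z).
\end{equation}
The environment has law $\prob$, with expectation $\mean$, and $\prob_0:=\mean P_0^\om$ is the annealed law. We abbreviate $\om_j:=\om(0,e_j)$ and $\mu:=\sum_{y\sim0}\om(0,y)$, and put
\[
 M(p,q):=\sum_{j=1}^d\big(\mean[\om_j^p]+\mean[\om_j^{-q}]\big).
\]

\begin{assumption}[Spectral gap]\label{ass:sg}
The measure $\prob$ is invariant under all shifts $\tau_x$. There is $\rho>0$ such that
\begin{equation}\tag{SG}\label{SG}
 \var(u)\;\leq\;\frac1\rho\sum_{e\in E_d}\mean\big[|\partial_eu|^2\big],\qquad \partial_eu:=\frac{\partial u}{\partial\om(e)},
\end{equation}
for all bounded continuous $u:\Omega\to\bbR$ that are $C^1$ in each variable.
\end{assumption}

This is the hypothesis of \cite{AN19}, restricted to a smaller class of functions. It extends to complex $u$ by adding the inequalities for the real and imaginary parts. It also implies ergodicity: by \eqref{SG}, the average over a box $B$ of the translates of a smooth local function has variance $O(1/\#B)$. The limiting variance is therefore provided by the following result.

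\begin{theorem}[\cite{ADS15}]\label{thm:clt}
Let $\prob$ be stationary and ergodic, with $M(p,q)<\infty$ for some $p,q>1$ such that $1/p+1/q<2/d$. Then there is a deterministic positive definite matrix $\Sigma^2$ such that, for $\prob$-a.e.\ $\om$, the walk does not explode and $X_t/\sqrt t$ converges in law under $P_0^\om$ to a centred Gaussian vector with covariance $\Sigma^2$.
\end{theorem}

We need this convergence only under $\prob_0$, where it is already contained in \cite{dMFGW89}.

\subsection{Main results}
Fix $\xi\in\bbR^d\setminus\{0\}$, let $\sigma_\xi^2:=\xi\cdot\Sigma^2\xi$, and let $\Phi$ be the standard normal distribution function. The quenched and annealed errors are
\begin{align*}
 \Delta_t(\om)&:=\sup_{x\in\bbR}\Big|P_0^\om\big[\xi\cdot X_t\leq\sigma_\xi x\sqrt t\,\big]-\Phi(x)\Big|,\\
 \overline\Delta_t&:=\sup_{x\in\bbR}\Big|\prob_0\big[\xi\cdot X_t\leq\sigma_\xi x\sqrt t\,\big]-\Phi(x)\Big|\;\leq\;\mean[\Delta_t].
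\end{align*}
They do not depend on the length of $\xi$, so we take $\xi$ to be a Euclidean unit vector.

\begin{theorem}[Berry--Esseen theorem]\label{thm:main}
Let $d\geq3$ and $\ve>0$. There are $p,q\in(1,\infty)$, depending only on $d$ and $\ve$, such that Assumption~\ref{ass:sg} and $M(p,q)<\infty$ imply the following, with $c=c(d,\rho,\ve,M(p,q))$.
\begin{enumerate}[(i)]
\item For all $t\geq0$,
\[
 \overline\Delta_t\;\leq\;\mean[\Delta_t]\;\leq\;
 \begin{cases}c\,(t+1)^{-\frac16+\ve}&\text{if }d=3,\\ c\,(t+1)^{-\frac14+\ve}&\text{if }d\geq4.\end{cases}
\]
\item The random variable
\[
 \mathcal X(\om):=
 \begin{cases}\int_0^\infty\Delta_t(\om)^4\,(t+1)^{-\frac12-\ve}\,dt&\text{if }d=3,\\[2pt]
 \int_0^\infty\Delta_t(\om)^4\,(t+1)^{-\ve}\,dt&\text{if }d\geq4,\end{cases}
\]
satisfies $\mean[\mathcal X]\leq c$. In particular, it is finite for $\prob$-a.e.\ $\om$.
\end{enumerate}
\end{theorem}

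This contains the main theorem of Andres and Neukamm \cite[Theorem~1.5]{AN19}. There the exponents in (i) are $\frac1{10}$ and $\frac15$, and (ii) is stated with $\Delta_t^5$, which is at most $\Delta_t^4$. A short additional argument gives a better annealed rate.

\begin{theorem}[Improved annealed rate]\label{thm:annealed}
In the setting of Theorem~\ref{thm:main}, for all $t\geq0$,
\[
 \overline\Delta_t\;\leq\;
 \begin{cases}c\,(t+1)^{-\frac14+\ve}&\text{if }d=3,\\ c\,(t+1)^{-\frac12+\ve}&\text{if }d\geq4.\end{cases}
\]
\end{theorem}

The exponent $\frac12$ cannot be increased, since the distribution function of $e_1\cdot X_t$ is constant on $[0,1)$. For uniformly elliptic equations with a finite range of dependence, Green's function estimates of the corresponding order are proved in \cite{AKM19} by large-scale regularity theory.

\medskip
Both theorems follow from Esseen's smoothing inequality and one estimate on the quenched characteristic function
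\[
 \varphi_t(\theta)=\varphi_t(\theta,\om):=E_0^\om\big[\ee^{\ii\theta\xi\cdot X_t}\big].
\]
We set
\[
 \ell:=\frac{\sigma_\xi^2}2,\qquad
 \beta_d:=\min\Big\{1,\frac d2-1\Big\}=\begin{cases}\frac12&\text{if }d=3,\\ 1&\text{if }d\geq4.\end{cases}
\]

\begin{theorem}[Characteristic function]\label{thm:char}
Let $d\geq3$, $0<\beta<\beta_d$ and
\begin{equation}\label{eq:p}
 p:=2+\frac{2(d+4)}{\beta_d-\beta}.
\end{equation}
Suppose that Assumption~\ref{ass:sg} holds and that $M:=M(p,p)<\infty$. Then there is $c=c(d,\rho,\beta,M)$ such that
\[
 \mean\Big[\big|\varphi_t(\theta)-\ee^{-\ell\theta^2t}\big|^2\Big]^{\frac12}\;\leq\;c\,|\theta|^\beta\qquad\text{for all }t\geq0,\ \theta\in\bbR.
\]
\end{theorem}

Let us describe the proof. For $\theta\in(0,1]$ we average the characteristic function over times of order $\theta^{-2}$:
\begin{equation}\label{eq:w}
 w_\theta(\om):=\int_0^\infty\ee^{-s}\,\varphi_{s/\theta^2}(\theta,\om)\,ds,\qquad m(\theta):=\mean[w_\theta].
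\end{equation}
By reversibility there is a self-adjoint operator $A\geq0$ on $L^2(\prob)$ with $\varphi_t(\theta)=\ee^{-t\theta^2A}1$, and hence $w_\theta=(1+A)^{-1}1$. If $w_\theta$ is close to the constant $(1+\ell)^{-1}$, then the spectral measure of $A$ in the state $1$ is concentrated near $\ell$. This controls $\varphi_t(\theta)$ for all $t$ at once. So it is enough to estimate the variance and the mean of the single bounded random variable $w_\theta$.

\begin{prop}[Variance]\label{prop:var}
In the setting of Theorem~\ref{thm:char}, for all $\theta\in(0,1]$,
\[
 \mean\big[(1+\mu)\,|w_\theta-m(\theta)|^2\big]\;\leq\;c\,\theta^{2\beta}.
\]
\end{prop}

\begin{prop}[Mean]\label{prop:mean}
In the setting of Theorem~\ref{thm:char} we have $\frac1{2M}\leq\ell\leq M$ and, for all $\theta\in(0,1]$,
\[
 \big|m(\theta)-(1+\ell)^{-1}\big|\;\leq\;c\,\theta^\beta.
\]
\end{prop}

Proposition~\ref{prop:var} comes from a single application of \eqref{SG}. Since the constants in this application are polynomial in the ellipticity ratio, we can deal with the degeneracy by truncating the conductances at a small power of $\theta$. Proposition~\ref{prop:mean} follows from Proposition~\ref{prop:var} by comparing the frequencies $\theta$ and $\theta/2$ in a variational formula for $m$.

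\begin{remark}[Earlier work]
Fourier analysis on the probability space, with the twisted derivatives of Section~\ref{sec:res}, was used by Conlon and Naddaf \cite{CN00}. Conlon and Spencer \cite{CS14} and Conlon and Fahim \cite{CF15} combined it with a Poincar\'e inequality to obtain algebraic rates for uniformly elliptic equations. Proposition~\ref{prop:mean} is akin to their continuity estimates for the symbol of the averaged Green's function. Step~1 in the proof of Proposition~\ref{prop:var} is a resolvent version of an argument of de Buyer and Mourrat \cite{dBM15}, itself based on \cite{GNO15}: one shifts the perturbed edge to the origin and bounds the gradient of the kernel by the kernel. In periodic homogenization, spectral estimates on Floquet fibres are the method of Birman and Suslina \cite{BS04}, and semigroup estimates are deduced from resolvent estimates in \cite{Me20}, for instance. Our contribution is the reduction of the Berry--Esseen theorem to Proposition~\ref{prop:var}, together with the truncation that reduces this proposition to Nash's bound.
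\end{remark}

\begin{remark}
We do not recover the semigroup and corrector estimates of \cite{AN19}, which have other uses, or the two-dimensional uniformly elliptic result \cite[Theorem~1.6]{AN19}. We do not expect $\beta_3=\frac12$ to be optimal, because we discard a gradient in \eqref{eq:vartrunc} below.
\end{remark}

\subsection{Notation}
In Sections~\ref{sec:res}--\ref{sec:be} and in the appendix we work in the setting of Theorem~\ref{thm:char}. Since $p>d$, Theorem~\ref{thm:clt} applies. We write $\lesssim$ for an inequality up to a constant depending only on $d$, $\rho$, $\beta$ and $M$. The norm and inner product of $L^2(\Omega,\prob;\bbC)$ are $\|\cdot\|$ and $\langle f,g\rangle:=\mean[f\bar g]$. Since $M\geq1$, Jensen's inequality gives $\mean[\om_j]\leq M$ and $\mean[\om_j^{-1}]\leq M$.

\subsection{Structure of the paper}
Section~\ref{sec:res} introduces the operator $A$ and the variational formula. Proposition~\ref{prop:var} is proved in Section~\ref{sec:var}, Proposition~\ref{prop:mean} and Theorem~\ref{thm:char} in Section~\ref{sec:char}, and Theorem~\ref{thm:main} in Section~\ref{sec:be}. Section~\ref{sec:ex} contains examples. Appendix~\ref{app}, which is not needed for Theorem~\ref{thm:main}, proves Theorem~\ref{thm:annealed}.

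\section{The twisted semigroup and its resolvent}\label{sec:res}

Fix $\theta\in(0,1]$. We drop it from the notation when no confusion can arise. Define
\[
 T_tf(\om):=\sum_{x\in\bbZ^d}p^\om(t,0,x)\,\ee^{\ii\theta\xi\cdot x}f(\tau_x\om).
\]

\begin{lemma}\label{lem:A}
There is a self-adjoint operator $A\geq0$ on $L^2(\Omega,\prob;\bbC)$ such that $T_t=\ee^{-t\theta^2A}$. In particular, $\varphi_t(\theta)=\ee^{-t\theta^2A}1$ and $w=(1+A)^{-1}1$.
\end{lemma}

\begin{proof}
By Jensen's inequality, stationarity and \eqref{eq:sym},
\[
 \|T_tf\|^2\leq\sum_x\mean\big[p^\om(t,0,x)\,|f(\tau_x\om)|^2\big]=\sum_x\mean\big[p^\om(t,0,-x)\,|f(\om)|^2\big]=\|f\|^2.
\]
The same substitution $\om\mapsto\tau_{-x}\om$ gives $\langle T_tf,g\rangle=\langle f,T_tg\rangle$, and the Markov property gives $T_{s+t}=T_sT_t$. For bounded $f$ we have $|T_tf-f|\leq2\sup|f|\,(1-p^\om(t,0,0))\to0$ as $t\downarrow0$. Hence $(T_t)$ is a strongly continuous semigroup of self-adjoint contractions, and $A$ is $-\theta^{-2}$ times its generator.
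\end{proof}

For bounded measurable $f,g:\Omega\to\bbC$ let
\begin{gather*}
 D_j^\theta f:=\frac{\ee^{\ii\theta\xi_j}f\circ\tau_{e_j}-f}{\theta},\qquad
 \cE_\theta(f,g):=\sum_{j=1}^d\mean\big[\om_j\,D_j^\theta f\,\overline{D_j^\theta g}\big],\\
 J_\theta(f):=\big(\|1-f\|^2+\cE_\theta(f,f)\big)^{\frac12}.
\end{gather*}
Note that $\mean[D_jf]=\theta^{-1}(\ee^{\ii\theta\xi_j}-1)\mean[f]$, and that $s^2/2\leq|\ee^{\ii s}-1|^2\leq s^2$ for $|s|\leq1$. Together with $|\mean[D_jf]|^2\leq\mean[\om_j^{-1}]\,\mean[\om_j|D_jf|^2]$ this gives
\begin{equation}\label{eq:Ebounds}
 \cE(f,f)\geq\frac{|\mean[f]|^2}{2M},\qquad \cE(1,1)\leq M.
\end{equation}

\begin{lemma}\label{lem:weak}
We have $|w|\leq1$ and, for every bounded measurable $f$,
\begin{equation}\label{eq:weak}
 \cE(w,f)=\langle1-w,f\rangle,
\end{equation}
\begin{equation}\label{eq:min}
 1-m=J(w)^2\leq J(f)^2.
\end{equation}
In particular $m\in[0,1]$ and $\cE(w,w)\leq1$.
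\end{lemma}

\begin{proof}
The bound $|w|\leq1$ is clear from \eqref{eq:w}. By \eqref{eq:sym},
\[
 W^\om(x):=\ee^{\ii\theta\xi\cdot x}\,w(\tau_x\om)=\theta^2\int_0^\infty\ee^{-\theta^2t}\,E_x^\om\big[\ee^{\ii\theta\xi\cdot X_t}\big]\,dt.
\]
Conditioning on the first jump of the walk, we obtain
\begin{equation}\label{eq:W}
 (\theta^2-\cL^\om)W^\om(x)=\theta^2\ee^{\ii\theta\xi\cdot x},\qquad x\in\bbZ^d.
\end{equation}
Moreover,
\begin{equation}\label{eq:gradW}
 W^\om(x+e_j)-W^\om(x)=\theta\,\ee^{\ii\theta\xi\cdot x}\,(D_jw)(\tau_x\om).
\end{equation}
At $x=0$, equation \eqref{eq:W} therefore reads
\[
 \theta^{-1}\sum_{j=1}^d\Big(\ee^{-\ii\theta\xi_j}(\om_jD_jw)\circ\tau_{-e_j}-\om_jD_jw\Big)=1-w.
\]
Multiplying by $\bar f$ and taking expectations gives \eqref{eq:weak}, by stationarity. From \eqref{eq:weak} we get $J(w+g)^2=J(w)^2+\|g\|^2+\cE(g,g)$ for bounded $g$, and
\[
 J(w)^2=\langle1-w,1-w\rangle+\langle1-w,w\rangle=1-m.
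\]
This is \eqref{eq:min}. The last assertion follows from $J(0)=1$.
\end{proof}

\section{The variance bound: Proof of Proposition~\ref{prop:var}}\label{sec:var}

We begin with a deterministic estimate. For an environment $a$ let
\[
 G^a(x,y):=\int_0^\infty\ee^{-\theta^2t}\,p^a(t,x,y)\,dt.
\]

\begin{lemma}\label{lem:green}
Let $K\geq1$ and $0<\gamma<\beta_d$. If $\frac1{2K}\leq a(e)\leq2K$ for all $e\in E_d$, then for all $y\in\bbZ^d$,
\[
 \sum_{x\in\bbZ^d}G^a(x,y)^2\;\leq\;c(d,\gamma)\,K^{d/2}\,\theta^{2\gamma-2}.
\]
\end{lemma}

\begin{proof}
Nash's inequality on $\bbZ^d$ (see \cite{Na58,CKS87}) states that, for $f\in\ell^1(\bbZ^d)$,
\[
 \|f\|_{\ell^2}^{2+4/d}\leq c(d)\,\|f\|_{\ell^1}^{4/d}\sum_{\{x,x'\}\in E_d}|f(x)-f(x')|^2.
\]
Apply it to $f=p^a(t,\cdot,y)$, and let $N(t):=\|f\|_{\ell^2}^2=p^a(2t,y,y)$. Then
\[
 N'=-2\sum_{\{x,x'\}\in E_d}a(x,x')\,|f(x)-f(x')|^2\leq-\frac{N^{1+2/d}}{c(d)K},\qquad N(0)=1.
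\]
Integration gives $p^a(t,y,y)\leq c'(d)K^{d/2}(1+t)^{-d/2}$. By symmetry, the semigroup property and the bound $\ee^{-s}\leq s^{\gamma-1}$,
\[
 \sum_xG^a(x,y)^2=\int_0^\infty t\,\ee^{-\theta^2t}p^a(t,y,y)\,dt\leq c'(d)\,K^{d/2}\theta^{2\gamma-2}\int_0^\infty\frac{t^\gamma\,dt}{(1+t)^{d/2}}.
\]
The last integral is finite because $\gamma<\frac d2-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
Let $\gamma:=(\beta+\beta_d)/2$, and let $K\geq1$ be chosen later. Take a smooth function $h:(0,\infty)\to[\frac1{2K},2K]$ with $0\leq h'\leq1$ and $h(s)=s$ on $[\frac1K,K]$. Define the truncated environment by $a(e):=h(\om(e))$. Put $a_j:=a(0,e_j)$ and $\tilde w(\om):=w(a)$, and let $\tilde\cE$ be the form $\cE$ with $a_j$ in place of $\om_j$. Truncation commutes with shifts, so Lemma~\ref{lem:weak} and its proof apply to $\tilde w$ and $\tilde\cE$. In particular,
\begin{equation}\label{eq:energy}
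 \sum_{j=1}^d\|D_j\tilde w\|^2\leq2K\,\tilde\cE(\tilde w,\tilde w)\leq2K.
\end{equation}

\step1 The variance of $\tilde w$.

The operator $\cL^a$ is bounded on $\ell^\infty(\bbZ^d)$, and $(\theta^2-\cL^a)^{-1}$ has the kernel $G^a$. Expanding this inverse in powers of $4dK+\cL^a$ shows that $\tilde w=W^a(0)$ is a uniform limit of polynomials in the $a(e)$, so $\tilde w$ is continuous. Suppose that $a'$ differs from $a$ only on the edge $e=\{x,x+e_j\}$. By \eqref{eq:W} we have $(\theta^2-\cL^{a'})(W^{a'}-W^a)=(\cL^{a'}-\cL^a)W^a$, and hence
\begin{multline}\label{eq:resolvent}
 W^{a'}(0)-W^a(0)\\
 =-\big(a'(e)-a(e)\big)\big(G^{a'}(0,x+e_j)-G^{a'}(0,x)\big)\big(W^a(x+e_j)-W^a(x)\big).
\end{multline}
Letting $a'(e)\to a(e)$ and using \eqref{eq:gradW}, we see that $\tilde w$ is $C^1$ in $\om(e)$, with
\[
 |\partial_e\tilde w(\om)|\leq\theta\,\big|G^a(0,x+e_j)-G^a(0,x)\big|\;\big|(D_j\tilde w)(\tau_x\om)\big|.
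\]
We insert this into \eqref{SG} and substitute $\om\mapsto\tau_{-x}\om$ in the term of the edge $\{x,x+e_j\}$. Then the sum over $x$ falls on the Green's function alone:
\begin{equation}\label{eq:vartrunc}
 \var(\tilde w)\leq\frac{\theta^2}\rho\sum_{j=1}^d\mean\bigg[|D_j\tilde w|^2\sum_{x\in\bbZ^d}\big|G^a(-x,e_j)-G^a(-x,0)\big|^2\bigg]\lesssim K^{\frac d2+1}\theta^{2\gamma}.
\end{equation}
In the last step we used $|r-s|^2\leq2r^2+2s^2$, Lemma~\ref{lem:green} and \eqref{eq:energy}.

\step2 The truncation error.

Let $u:=w-\tilde w$. We test \eqref{eq:weak} and its analogue for $\tilde w$ with $u$, and subtract. Since $|D_j\tilde w|\leq2/\theta$ and $|D_ju|\leq4/\theta$, this gives
\[
 \|u\|^2+\cE(u,u)=\sum_{j=1}^d\mean\big[(a_j-\om_j)\,D_j\tilde w\,\overline{D_ju}\big]\leq\frac8{\theta^2}\sum_{j=1}^d\mean\big[|a_j-\om_j|\big].
\]
Now $|h(s)-s|\leq\ind_{\{s<1/K\}}+s\ind_{\{s>K\}}\leq K^{1-p}(s^{-p}+s^p)$. Therefore
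\begin{equation}\label{eq:truncerr}
 \|w-\tilde w\|^2\leq8M\,K^{1-p}\,\theta^{-2}.
\end{equation}

\step3 Choice of $K$.

We have $\var(w)\leq2\var(\tilde w)+2\|w-\tilde w\|^2$, $|w-m|\leq2$ and $\mean[\mu^p]\lesssim1$. By \eqref{eq:vartrunc} and \eqref{eq:truncerr},
\[
 \mean\big[(1+\mu)|w-m|^2\big]\leq2K\var(w)+4\,\mean\big[\mu\ind_{\{\mu>K\}}\big]\lesssim K^{\frac{d+4}2}\theta^{2\gamma}+K^{2-p}\theta^{-2}.
\]
Take $K:=\theta^{-2(\beta_d-\beta)/(d+4)}$. The first term on the right is then $\theta^{2\beta}$, and by \eqref{eq:p} the second is $\theta^2\leq\theta^{2\beta}$.
\end{proof}

\section{The characteristic function: Proofs of Proposition~\ref{prop:mean} and Theorem~\ref{thm:char}}\label{sec:char}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
\step1 The limit of $m$.

By Theorem~\ref{thm:clt} and dominated convergence in \eqref{eq:w},
\begin{equation}\label{eq:limit}
 \lim_{\theta\downarrow0}m(\theta)=\int_0^\infty\ee^{-s}\ee^{-\ell s}\,ds=\frac1{1+\ell}.
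\end{equation}
We use \eqref{eq:min} with the constant function $f=m$, together with \eqref{eq:Ebounds} and $\|1-w\|\geq1-m$, and find
\[
 (1-m)^2+\frac{m^2}{2M}\;\leq\;1-m\;\leq\;(1-m)^2+Mm^2.
\]
For $m>0$ this means $\frac1{2M}\leq\frac{1-m}m\leq M$. Letting $\theta\downarrow0$ gives $\frac1{2M}\leq\ell\leq M$.

\step2 Comparison of two frequencies.

Let $\theta,\eta\in(0,1]$ with $\eta/\theta\in\{\frac12,2\}$, so that $|\eta-\theta|\leq\theta$. Put $g:=w_\theta-m(\theta)$. As a competitor at frequency $\eta$ we take
\[
 f:=m(\theta)+\frac\eta\theta\,g.
\]
Then $|f-w_\theta|\leq|g|$, and
\[
 D_j^\eta f-D_j^\theta w_\theta=m(\theta)\bigg(\frac{\ee^{\ii\eta\xi_j}-1}\eta-\frac{\ee^{\ii\theta\xi_j}-1}\theta\bigg)+\frac{\ee^{\ii\eta\xi_j}-\ee^{\ii\theta\xi_j}}\theta\;g\circ\tau_{e_j}.
\]
The function $\theta\mapsto(\ee^{\ii\theta\xi_j}-1)/\theta=\ii\xi_j\int_0^1\ee^{\ii s\theta\xi_j}ds$ is $1$-Lipschitz, so the right-hand side has modulus at most $\theta+|g\circ\tau_{e_j}|$. Observe that $J_\eta(f)$ is the norm of the vector $(1-f,\sqrt{\om_1}D_1^\eta f,\dots,\sqrt{\om_d}D_d^\eta f)$ in $L^2(\Omega,\prob;\bbC^{d+1})$. By the triangle inequality, stationarity and Proposition~\ref{prop:var},
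\begin{align*}
 J_\eta(f)-J_\theta(w_\theta)&\leq\bigg(\|g\|^2+\sum_{j=1}^d\mean\Big[\om_j\big(\theta+|g\circ\tau_{e_j}|\big)^2\Big]\bigg)^{\frac12}\\
 &\lesssim\theta+\mean\big[(1+\mu)|g|^2\big]^{\frac12}\;\lesssim\;\theta^\beta.
\end{align*}
In view of \eqref{eq:min} this gives $\sqrt{1-m(\eta)}-\sqrt{1-m(\theta)}\lesssim\theta^\beta$. We may exchange $\theta$ and $\eta$, and both square roots lie in $[0,1]$. Hence
\[
 |m(\theta)-m(\theta/2)|\lesssim\theta^\beta\qquad\text{for all }\theta\in(0,1].
\]
Summing over the frequencies $2^{-n}\theta$, $n\geq0$, and using \eqref{eq:limit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The claim is trivial for $\theta=0$ and for $|\theta|>1$, and $\varphi_t(-\theta)=\overline{\varphi_t(\theta)}$. So let $\theta\in(0,1]$. For $s\geq0$ and $0\leq x<y$, convexity gives
\[
 \ee^{-sx}\leq\Big(1-\frac xy\Big)+\frac xy\,\ee^{-sy}\leq\frac{y-x}y+\ee^{-sy}.
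\]
Since also $1+\lambda\leq(1+\ell^{-1})\max\{\lambda,\ell\}$, we obtain for all $s,\lambda\geq0$
\[
 \big|\ee^{-s\lambda}-\ee^{-s\ell}\big|\leq\frac{|\lambda-\ell|}{\max\{\lambda,\ell\}}\leq\frac{(1+\ell)^2}\ell\,\bigg|\frac1{1+\lambda}-\frac1{1+\ell}\bigg|.
\]
Take $s=\theta^2t$, square, and integrate in $\lambda$ against the spectral measure of $A$ in the state $1$. By Lemma~\ref{lem:A} the result is
\[
 \big\|\varphi_t(\theta)-\ee^{-\ell\theta^2t}\big\|\leq\frac{(1+\ell)^2}\ell\,\Big\|w_\theta-\frac1{1+\ell}\Big\|.
\]
By Propositions~\ref{prop:var} and~\ref{prop:mean} the right-hand side is $\lesssim\theta^\beta$.
\end{proof}

\section{Berry--Esseen theorem: Proof of Theorem~\ref{thm:main}}\label{sec:be}

Esseen's smoothing inequality \cite[Section~5.1]{Pe95} states that there is an absolute constant $c$ such that, for every distribution function $F$ with characteristic function $\hat F$ and every $R>0$,
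\begin{equation}\label{eq:esseen}
 \sup_{x\in\bbR}|F(x)-\Phi(x)|\leq c\int_0^R\big|\hat F(s)-\ee^{-s^2/2}\big|\,\frac{ds}s+\frac cR.
\end{equation}

We may assume that $\ve<\frac12$. Let $\beta:=\beta_d-\ve/2$, and let $p=q$ be given by \eqref{eq:p}. For $t>0$ we apply \eqref{eq:esseen} to the quenched law of $\xi\cdot X_t/(\sigma_\xi\sqrt t)$ and substitute $s=\sigma_\xi\sqrt t\,\theta$. As $\sigma_\xi^2\geq1/M$, there is $c_0=c_0(M)$ such that for all $\Theta>0$,
\[
 \Delta_t\leq c_0Y_\Theta+\frac{c_0}{\Theta\sqrt t},\qquad Y_\Theta:=\int_0^\Theta\big|\varphi_t(\theta)-\ee^{-\ell\theta^2t}\big|\,\frac{d\theta}\theta.
\]
Theorem~\ref{thm:char} and Minkowski's inequality give $\|Y_\Theta\|\lesssim\Theta^\beta$. Given $r>0$, choose $\Theta:=2c_0/(r\sqrt t)$. Chebyshev's inequality then yields
\begin{equation}\label{eq:tail}
 \prob[\Delta_t>r]\leq\prob\Big[Y_\Theta>\frac r{2c_0}\Big]\lesssim t^{-\beta}\,r^{-2-2\beta}.
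\end{equation}

For (i), integrate \eqref{eq:tail} over $r\geq r_0:=t^{-\beta/(2+2\beta)}$. This gives
\[
 \mean[\Delta_t]\lesssim r_0+t^{-\beta}r_0^{-1-2\beta}=2\,t^{-\frac\beta{2+2\beta}}.
\]
We have $\frac\beta{2+2\beta}\geq\frac{\beta_d}{2+2\beta_d}-\ve$, and $\frac{\beta_d}{2+2\beta_d}$ equals $\frac16$ for $d=3$ and $\frac14$ for $d\geq4$. Since $\Delta_t\leq1$, this proves (i).

For (ii), we use \eqref{eq:tail}, $\Delta_t\leq1$ and $\beta<1$ to get
\[
 \mean[\Delta_t^4]=\int_0^14r^3\,\prob[\Delta_t>r]\,dr\lesssim t^{-\beta}\int_0^1r^{1-2\beta}\,dr\lesssim t^{-\beta}.
\]
Thus $\mean[\Delta_t^4]\lesssim(t+1)^{-\beta}$ for all $t\geq0$. In every dimension the weight in the definition of $\mathcal X$ is $(t+1)^{\beta_d-1-\ve}$. By Fubini's theorem,
\[
 \mean[\mathcal X]\lesssim\int_0^\infty(t+1)^{-1-\ve/2}\,dt=\frac2\ve.
\]
This proves (ii). \qed

\section{Examples}\label{sec:ex}

Correlated environments satisfying Assumption~\ref{ass:sg} are constructed in \cite[Section~7]{AN19} from the Ginzburg--Landau $\nabla\phi$ interface model. Our results apply to them whenever the moment condition holds.

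They also apply to i.i.d.\ conductances with enough positive and negative moments. By the Efron--Stein inequality, such conductances satisfy \eqref{SG} with $\partial_eu$ replaced by $u-\mean[u\,|\,\mathcal F_e]$, where $\mathcal F_e$ is generated by the conductances of all edges other than $e$. For any stationary law satisfying this variant, only \eqref{eq:vartrunc} needs a new argument.

Let $a^e$ be the environment $a$ with $a(e)$ replaced by $1$. Then $w(a^e)$ is $\mathcal F_e$-measurable, so
\[
 \big\|\tilde w-\mean[\tilde w\,|\,\mathcal F_e]\big\|\leq\|w(a)-w(a^e)\|.
\]
We bound the right-hand side by \eqref{eq:resolvent} with $a'=a^e$, noting that $|1-a(e)|\leq2K$. After the shift, the modified edge is $\{0,e_j\}$ for every $x$. So \eqref{eq:vartrunc} holds with $a^{\{0,e_j\}}$ in place of $a$ in the Green's function and with an extra factor $4K^2$. This factor is absorbed by replacing $d+4$ with $d+8$ in \eqref{eq:p} and in the choice of $K$.

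\appendix

\section{The annealed law: Proof of Theorem~\ref{thm:annealed}}\label{app}

Take $\beta$ and $p=q$ as in Section~\ref{sec:be}, and let $t\geq1$ and $\theta\in(0,1]$. By Lemma~\ref{lem:A}, the annealed characteristic function is a square:
\[
 \mean[\varphi_t(\theta)]=\big\langle\ee^{-t\theta^2A}1,1\big\rangle=\|\varphi_{t/2}(\theta)\|^2.
\]
Theorem~\ref{thm:char} gives $\big|\|\varphi_{t/2}(\theta)\|-\ee^{-\ell\theta^2t/2}\big|\lesssim\theta^\beta$. Therefore
\begin{equation}\label{eq:low}
 \big|\mean[\varphi_t(\theta)]-\ee^{-\ell\theta^2t}\big|\lesssim\theta^\beta\ee^{-\ell\theta^2t/2}+\theta^{2\beta}.
\end{equation}

For larger $\theta$ we use a different bound. Let $s:=\theta^2t$ and
\[
 z:=\int_0^\infty\ee^{-r}\varphi_{rt}(\theta)\,dr=(1+sA)^{-1}1.
\]
Since $\ee^{-s\lambda}\leq(1+s\lambda)^{-1}$ for $\lambda\geq0$, we have $0\leq\mean[\varphi_t(\theta)]\leq\mean[z]$. The proof of \eqref{eq:weak}, with $1/t$ in place of $\theta^2$ in \eqref{eq:W}, gives $s\,\cE(z,f)=\langle1-z,f\rangle$ for bounded $f$. Taking $f=z$ and using \eqref{eq:Ebounds},
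\[
 \frac s{2M}\,\mean[z]^2\leq s\,\cE(z,z)=\mean[z]-\|z\|^2\leq\mean[z].
\]
Hence $\mean[z]\leq2M/s$. Also $\ee^{-\ell s}\leq1/(\ell s)$, and so
\begin{equation}\label{eq:high}
 \big|\mean[\varphi_t(\theta)]-\ee^{-\ell\theta^2t}\big|\lesssim\frac1{\theta^2t}.
\end{equation}

Now apply \eqref{eq:esseen} to the annealed law of $\xi\cdot X_t/(\sigma_\xi\sqrt t)$ with $R=\sigma_\xi\sqrt t$. We use \eqref{eq:low} for $\theta\leq t^{-1/4}$ and \eqref{eq:high} for $t^{-1/4}<\theta\leq1$:
\[
 \overline\Delta_t\lesssim\int_0^{t^{-1/4}}\Big(\theta^\beta\ee^{-\ell\theta^2t/2}+\theta^{2\beta}\Big)\frac{d\theta}\theta+\int_{t^{-1/4}}^1\frac{d\theta}{\theta^3t}+\frac1{\sqrt t}\lesssim t^{-\beta/2}.
\]
Since $\beta/2\geq\beta_d/2-\ve$ and $\overline\Delta_t\leq1$, the theorem follows. \qed

\end{document}
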